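\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\begin{document}
\title{\bfseries A proof of the asymptotic form of Wagner's cop number conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cop number of a graph is the least number of cops that can catch a robber on it. Wagner showed that it is at most $\sqrt{2n}$ for $n$-vertex graphs of diameter two and for $n$-vertex bipartite graphs of diameter three, and he conjectured the bound $\sqrt n$ for the first class. We prove the bound $(1+o(1))\sqrt n$ for the first class, confirming his conjecture asymptotically, and the bound $(1+o(1))\sqrt{n/2}$ for the second. In particular, incidence graphs of projective planes have asymptotically the largest cop number among bipartite graphs of diameter three.
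\end{abstract}

\section{Introduction}

In the game of \emph{Cops and Robbers} on a finite connected graph $G$, several cops choose starting vertices, and then a robber chooses his. The two sides move alternately, the cops first. In a move, each piece of that side crosses an edge or stays in place. The cops win if one of them ever occupies the same vertex as the robber. The game is due to Quilliot~\cite{Qu} and Nowakowski and Winkler~\cite{NW}. The \emph{cop number} $c(G)$, introduced by Aigner and Fromme~\cite{AF}, is the least number of cops that can force a win. Define
\begin{align*}
a(n)&=\max\{c(G): G\text{ has $n$ vertices and diameter at most two}\},\\
b(n)&=\max\{c(G): G\text{ is bipartite, has $n$ vertices and diameter at most three}\}.
\end{align*}

Meyniel's conjecture (see~\cite{Fr}) asserts that $c(G)=O(\sqrt n)$ for every connected graph on $n$ vertices. Lu and Peng~\cite{LP} verified it for these two classes, with the bound $2\sqrt n-1$. Wagner~\cite{Wa} improved this to $a(n),b(n)\le\sqrt{2n}$, and Hosseini, Knox and Mohar~\cite{HKM} extended his bound to digraphs. In the other direction, incidence graphs of projective planes have cop number about $\sqrt{n/2}$, and Bonato and Burgess~\cite{BB} showed that polarity graphs, which have diameter two, require about $\sqrt n/2$ cops. Moore graphs of diameter two have cop number $\sqrt{n-1}$, and Wagner conjectured that $a(n)\le\sqrt n$ for all $n$.

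As evidence, Wagner used a transversal bound of Chv\'atal and McDiarmid~\cite{CM} to show that $\sqrt n$ cops suffice if they may teleport to any vertex other than the robber's. He suggested that teleporting does not help in graphs of diameter two, which would imply his conjecture. That statement fails, however. If every vertex of the Petersen graph is replaced by two adjacent twins, then three ordinary cops are still needed, while one teleporting cop wins by jumping to the twin of the robber's vertex.

Very recently, Erde~\cite{Er} proved the weak form of Meyniel's conjecture, and showed that Meyniel's bound holds up to a polylogarithmic factor for graphs of polylogarithmic diameter. To our knowledge, $\sqrt{2n}$ has remained the best upper bound for both $a(n)$ and $b(n)$. Here we determine $b(n)$ asymptotically and prove Wagner's conjecture up to a term of lower order.

Our starting point is the recent proof of the strong Erd\H{o}s--Frankl--F\"uredi cover-free conjecture by Hu and Zhang~\cite{HZ}. Using a theorem of Stehl\'ik~\cite{St}, they showed that if a random member of a set family contains each point $x$ with probability $p_x>0$, then at most $(\sum_x1/p_x)^{1/2}$ members cover all points. They then bounded the sum of reciprocals by double counting. We use this idea to cover the robber's neighborhood by neighborhoods of other vertices. Since a cop can reach only the vertices next to him, we need a new version of their inequality which limits how many sets are taken from each part of the family.

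\begin{theorem}\label{thm:main}
We have $b(n)\le\sqrt{n/2}+O(n^{20/41})$.
\end{theorem}

Projective planes show that the main term is correct, and a double cover transfers the bound to diameter two.

\begin{corollary}\label{cor:bip}
We have $b(n)=\sqrt{n/2}+O(n^{20/41})$.
\end{corollary}

\begin{corollary}\label{cor:two}
Every $n$-vertex graph of diameter two has cop number at most $\sqrt n+O(n^{20/41})$.
\end{corollary}

We do not prove the exact inequality $a(n)\le\sqrt n$, and we do not know whether $a(n)/\sqrt n$ tends to $1$. The exponent $20/41$ has not been optimized.

Section~\ref{sec:weighted} contains the covering inequality and a lemma that supplies weights for it. In Section~\ref{sec:main}, we turn these into a strategy for the cops, prove Theorem~\ref{thm:main}, and deduce the two corollaries.

\section{A weighted covering inequality with capacities}\label{sec:weighted}

Let $(S_j)_{j\in J}$ be a finite indexed family of subsets of a finite set $W$. The sets may be empty and may repeat. Give each index $j$ a weight $w_j\ge0$, and define the \emph{load} of $x\in W$ by $\lambda_x=\sum_{j:\,x\in S_j}w_j$. For $I\subseteq J$, let
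\[
\cost(I)=|I|+\Bigl|W\setminus\bigcup_{j\in I}S_j\Bigr|.
\]
This is the size of the cover of $W$ formed by the sets indexed by $I$ and the singletons of the remaining points. Define
\[
\phi(\lambda)=\begin{cases}1-\lambda/2,&0\le\lambda\le1,\\ 1/(2\lambda),&\lambda\ge1.\end{cases}
\]
For all $\lambda\ge0$, we have
\begin{equation}\label{eq:phi}
0<\phi(\lambda)\le1,\qquad \lambda\phi(\lambda)\le\tfrac12,\qquad \phi(\lambda)+\tfrac\lambda2\ge1.
\end{equation}
Moreover, if $0\le\gamma\le\lambda$ and $0<m\le\max\{1,\lambda\}$, then
\begin{equation}\label{eq:step}
\Bigl(1-\frac\gamma m\Bigr)\phi(\lambda-\gamma)\le\phi(\lambda).
\end{equation}
It suffices to check this for $m=\max\{1,\lambda\}$. If $\lambda\le1$, the left side is then $\phi(\lambda)-\gamma(1-\lambda+\gamma)/2$. If $\lambda\ge1$, it is $(\lambda-\gamma)\phi(\lambda-\gamma)/\lambda\le1/(2\lambda)$.

\begin{lemma}\label{lem:cover}
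Suppose that $J$ is partitioned into at most $L$ classes, each of total weight at most $t$. Let $0<\varepsilon\le1$ satisfy $Le^{-\varepsilon^2t/3}\le\varepsilon/2$. Then some $I\subseteq J$ contains at most $(1+\varepsilon)t$ indices from each class and satisfies
\begin{equation}\label{eq:cover}
\cost(I)\le(1+\varepsilon)\Bigl(\frac12\sum_{j\in J}w_j+\sum_{x\in W}\phi(\lambda_x)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We construct $I$ by a random process. It maintains sets $W'\subseteq W$ and $J'\subseteq J$, initially $W$ and $J$. Let $\lambda'_x$ be the load of $x$ computed from the indices in $J'$, and let
\[
\Psi=\frac12\sum_{j\in J'}w_j+\sum_{x\in W'}\phi(\lambda'_x).
\]
Write $\Psi_0$ for the initial value of $\Psi$.

While $W'\ne\emptyset$, perform the following step. Take $x\in W'$ with $\lambda'_x$ minimum, and put
\[
m=\max\{1,\lambda'_x\},\qquad J_x=\{j\in J':x\in S_j\}.
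\]
Select at most one index from $J_x$, choosing $j$ with probability $w_j/m$. If $j$ is selected, add it to $I$ and delete $S_j$ from $W'$. If no index is selected, delete only $x$ from $W'$. In both cases, delete all of $J_x$ from $J'$.

Let $\tau\le|W|$ be the number of steps. Each step either adds one index to $I$ or deletes a single point, so $\cost(I)\le\tau$.

We first bound $\E\tau$. Condition on the process before some step. In this step, the first sum in $\Psi$ and the term of $x$ together lose $\lambda'_x/2+\phi(\lambda'_x)$, which is at least $1$ by~\eqref{eq:phi}. For $z\in W'\setminus\{x\}$, let $\gamma_z$ be the total weight of the indices $j\in J_x$ with $z\in S_j$. The point $z$ stays in $W'$ with probability $1-\gamma_z/m$, and its load then becomes $\lambda'_z-\gamma_z$. The choice of $x$ gives $m\le\max\{1,\lambda'_z\}$. By~\eqref{eq:step}, the term of $z$ does not increase in expectation. Thus every step decreases $\Psi$ by at least $1$ in expectation. Since $\Psi\ge0$, summing over the steps gives
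\begin{equation}\label{eq:mean}
\E\cost(I)\le\E\tau\le\Psi_0.
\end{equation}

Next, fix a class. Let $\xi_s$ be the indicator that step $s$ selects an index of this class, and let $\omega_s$ be the total weight of the indices of this class deleted in step $s$. Put $\xi_s=\omega_s=0$ for $s>\tau$. The number $\omega_s$ is determined before step $s$, and the conditional probability that $\xi_s=1$ is at most $\omega_s$. Hence
\[
\E\prod_{s=1}^{|W|}(1+\varepsilon)^{\xi_s}e^{-\varepsilon\omega_s}\le1.
\]
Each index is deleted at most once, so $\sum_s\omega_s\le t$. Markov's inequality now yields
\[
\Pr\Bigl(\sum_s\xi_s>(1+\varepsilon)t\Bigr)\le\Bigl(\frac{e^{\varepsilon}}{(1+\varepsilon)^{1+\varepsilon}}\Bigr)^{t}\le e^{-\varepsilon^2t/3}.
\]
Therefore, with probability at least $1-\varepsilon/2\ge1/(1+\varepsilon)$, no class contributes more than $(1+\varepsilon)t$ indices. By~\eqref{eq:mean}, the expected cost conditional on this event is at most $(1+\varepsilon)\Psi_0$. Some outcome in the event therefore satisfies~\eqref{eq:cover}.
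\end{proof}

Inequality~\eqref{eq:mean} contains the inequality of Hu and Zhang. Indeed, put $C=\sum_x1/p_x$ and multiply their probability distribution by $\sqrt C$. Then $\Psi_0\le\sqrt C$ by~\eqref{eq:phi}. This proof does not use Stehl\'ik's theorem.

The double counting in~\cite{HZ} bounds a sum of reciprocals on average. To bound it for nearly every member of a family, we combine that computation with the standard optimality condition for a product of linear forms, as in the work of Eisenberg and Gale~\cite{EG}.

\begin{lemma}\label{lem:weights}
Let $(W_v)_{v\in A}$ be a finite family of subsets of a finite set $Y$, and let $\theta$ satisfy $\theta|A|\ge1$. There is a probability distribution $(\mu_v)_{v\in A}$, with $\mu_v\le\theta$ for all $v$, such that the numbers $p_x=\sum_{u:\,x\in W_u}\mu_u$ are positive on $\bigcup_{u}W_u$ and
\[
\sum_{x\in W_v}\frac1{p_x}\le|Y|\qquad\text{whenever }\mu_v<\theta.
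\]
\end{lemma}

\begin{proof}
Let $U=\bigcup_uW_u$. Among the distributions bounded by $\theta$, choose $\mu$ to maximize $\prod_{x\in U}p_x$. The uniform distribution is allowed, so the maximum is positive. The partial derivative of $\sum_{x\in U}\log p_x$ with respect to $\mu_v$ is $g(v)=\sum_{x\in W_v}1/p_x$.

Suppose that $\mu_v<\theta$. If $u\ne v$ and $\mu_u>0$, we may move a small amount of mass from $u$ to $v$, so maximality gives $g(v)\le g(u)$. Consequently,
\[
g(v)\le\sum_{u\in A}\mu_ug(u)=\sum_{x\in U}\frac{1}{p_x}\sum_{u:\,x\in W_u}\mu_u=|U|\le|Y|.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We write $N(v)$ for the neighborhood of $v$, and $N(D)=\bigcup_{v\in D}N(v)$. A cop \emph{guards} the vertices adjacent to him, so a robber who steps on a guarded vertex is caught. In a bipartite graph of diameter at most three, any two vertices in the same part have a common neighbor. As observed by Lu and Peng~\cite{LP}, this has the following consequence.
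\begin{equation}\label{eq:single}
\text{After one move, a cop can guard any prescribed vertex of the part he was in.}
\end{equation}
We also use a greedy choice of vertices, as in Wagner's proof~\cite{Wa}.

\begin{lemma}\label{lem:greedy}
Let $Q$ be a subset of one part of a bipartite graph, and let $s>0$. The other part contains a set $D$ with $|D|\le|Q|/s$ such that every vertex has at most $s$ neighbors in $Q\setminus N(D)$.
\end{lemma}

\begin{proof}
Start with $D=\emptyset$. While some vertex has more than $s$ neighbors in $Q\setminus N(D)$, add it to $D$. This can happen at most $|Q|/s$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a bipartite graph of diameter at most three on $n$ vertices, with parts $X$ and $Y$, where $|Y|\le|X|$. We may assume that $n$ is large. Let $q$ be the least positive integer with $2q^{82}\ge n$, and put
\[
k=q^{41},\qquad \ell=q^{30},\qquad h=2q^{54},\qquad t=q^3.
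\]
Then $|Y|\le k^2$ and $|X|\le2k^2$. Also, $k\le\sqrt{n/2}+41k/q$ and $k/q=O(n^{20/41})$. It is therefore enough to show that $k+O(k/q)$ cops win.

The aim is to guard all neighbors of the robber while he is in $X$. The main team of cops will do this by Lemma~\ref{lem:cover}. Its positions are chosen at random, and the analysis requires that few pairs of neighborhoods have a large overlap. Steps~1 and~2 deal with such overlaps using $O(k/q)$ cops. Step~3 places the main team, and Step~4 describes the play. Random placements of cops were used earlier in~\cite{LP,SS}.

\medskip\noindent\textbf{Step 1. Large degrees and clusters.}
By Lemma~\ref{lem:greedy} with $Q=Y$ and $s=kq$, there is $D_1\subseteq X$ with $|D_1|\le k/q$ such that the sets
\[
S_v=N(v)\setminus N(D_1)\qquad(v\in X)
\]
all have size at most $kq$.

For $C\subseteq X$, let $Q_C=\bigcup_{v\in C}S_v$. Fix a maximal family of pairwise disjoint sets $C\subseteq X$ with $|C|=\ell$ and $|Q_C|\le h$, and call its members \emph{clusters}. Let $A$ be the set of vertices of $X$ that lie in no cluster. By maximality,
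\begin{equation}\label{eq:expand}
|N(R)|>h\qquad\text{for every }R\subseteq A\text{ with }|R|\ge\ell.
\end{equation}

Let $Y_1$ be the set of vertices that lie in $Q_C$ for more than $2q^2h/\ell$ clusters $C$. There are at most $2k^2/\ell$ clusters, so $|Y_1|\le k^2/q^2$. For $y\in Y\setminus Y_1$, let $Q(y)$ be the union of the sets $Q_C$ over all clusters $C$ with $y\in Q_C$. Then
\[
|Q(y)|\le2q^2h^2/\ell=8k^2/q^2.
\]
By Lemma~\ref{lem:greedy}, there is $E_y\subseteq X$ with $|E_y|\le8k/q$ such that
\begin{equation}\label{eq:Ey}
\text{every vertex has at most $k/q$ neighbors in }Q(y)\setminus N(E_y).
\end{equation}

\medskip\noindent\textbf{Step 2. The reserve team.}

\begin{claim}\label{cl:reserve}
There are a placement of $k/q$ cops on $Y$ and sets $W_v\subseteq S_v$, for $v\in A$, such that the following hold for every $v\in A$.
\begin{enumerate}
\item[\textup{(i)}] After one move from this placement, the cops can guard all of $S_v\setminus W_v$.
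\item[\textup{(ii)}] Fewer than $\ell$ vertices $u\in A$ satisfy $|S_u\cap W_v|\ge\ell$.
\end{enumerate}
\end{claim}

Place the cops independently and uniformly on $Y$. Fix $v\in A$ and start with $W=S_v$. Call $u\in A$ \emph{rich} if $|S_u\cap W|\ge\ell$ for the current set $W$. Examine the cops one at a time. If a cop is adjacent to a rich vertex, assign him to the first such vertex $u$ in some fixed order, delete $S_u$ from $W$, and call this a \emph{success}. Let $W_v$ be the final set $W$. Moving the assigned cops to their vertices gives (i).

Each success deletes at least $\ell$ points, so there are at most $kq/\ell=q^{12}$ successes. By~\eqref{eq:expand}, as long as at least $\ell$ vertices are rich, the next cop succeeds with conditional probability at least $h/k^2=2q^{-28}$. The set of rich vertices can only shrink. Thus, if (ii) fails for $v$, then at least $\ell$ vertices were rich throughout. By the Chernoff bound, this has probability at most
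\[
\Pr\bigl(\mathrm{Bin}(q^{40},2q^{-28})\le q^{12}\bigr)\le e^{-q^{12}/4}.
\]
A union bound over the at most $2k^2$ vertices of $A$ proves Claim~\ref{cl:reserve}. We fix this placement and these sets, and call these cops the \emph{reserve team}.

\medskip\noindent\textbf{Step 3. The main team.}

\begin{claim}\label{cl:main}
There are sets $X_0\subseteq X$ and $Y_2\subseteq Y$, with $|X_0|\le k^2/q^2$ and $|Y_2|\le6k^2/q^2$, and a placement of $k+4k/q$ cops on $Y$ with the following property. For every $v\in A\setminus X_0$, the cops can guard all of $W_v\setminus Y_2$ after one move from this placement.
\end{claim}

Let $A'=\{v\in A:|W_v|\ge k\}$. By~\eqref{eq:single}, every placement on $Y$ works for the vertices of $A\setminus A'$. If $|A'|<k^2/q^2$, we may therefore take $X_0=A'$ and $Y_2=\emptyset$.

Otherwise, apply Lemma~\ref{lem:weights} to $(W_v)_{v\in A'}$ with $\theta=q^2/k^2$, obtaining $\mu_v$ and $p_x$. Let $X_0=\{v\in A':\mu_v=\theta\}$. Then $|X_0|\le k^2/q^2$ and
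\begin{equation}\label{eq:recip}
\sum_{x\in W_v}\frac1{p_x}\le k^2\qquad\text{for every }v\in A'\setminus X_0.
\end{equation}

In the sums below, $u$ and $u'$ range over $A'$. For $y\in Y$, put
\[
\nu_y=\sum_{u:\,y\in W_u}\frac{\mu_u}{|W_u|},\qquad \rho_y=\frac kt\Bigl(\nu_y+\frac1{qk^2}\Bigr).
\]
We have $\sum_y\nu_y=1$ and $\nu_y\le1/k$, so $\rho_y\le1$. Form a random set $H\subseteq Y$ by including each $y$ independently with probability $\rho_y$. Let
\[
J=\{(y,u):y\in H,\ u\in A',\ y\in W_u\},\qquad w_{y,u}=\frac{k\mu_u}{\rho_y|W_u|}.
\]
The pairs with a given first coordinate $y$ have total weight $k\nu_y/\rho_y\le t$.

For $x\in Y$, let $\lambda_x$ be the total weight of the pairs $(y,u)\in J$ with $x\in W_u$. Then
\[
\lambda_x=\sum_{y\in H}\frac{\beta_y}{\rho_y},\qquad\text{where}\quad
\beta_y=\sum_{u:\,x,y\in W_u}\frac{k\mu_u}{|W_u|}\le\sum_{u:\,x,y\in W_u}\mu_u.
\]
It follows that $\E\lambda_x=\sum_{y\in Y}\beta_y=kp_x$. Since $1/\rho_y\le tqk$, we also have
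\[
\Var\lambda_x\le\sum_{y\in Y}\frac{\beta_y^2}{\rho_y}\le tqk\sum_{u,u':\,x\in W_u\cap W_{u'}}\mu_u\mu_{u'}|W_u\cap W_{u'}|.
\]
Fix $u$. By Claim~\ref{cl:reserve}(ii), fewer than $\ell$ vertices $u'$ satisfy $|W_u\cap W_{u'}|\ge\ell$. For each of them, $\mu_{u'}|W_u\cap W_{u'}|\le\theta kq=q^3/k$. Hence
\[
\Var\lambda_x\le tqk\,p_x\bigl(\ell p_x+\ell q^3/k\bigr).
\]
If $kp_x\ge1/2$, the right side is at most $3tq^4\ell kp_x^2=3q^{-4}(kp_x)^2$.

Define
\[
Y_2=\{x\in Y:kp_x\ge1/2\text{ and }\lambda_x<(1-1/q)kp_x\}.
\]
By Chebyshev's inequality, each vertex lies in $Y_2$ with probability at most $3/q^2$. By Markov's inequality, $|Y_2|\le6k^2/q^2$ with probability at least $1/2$. Moreover, $\Var|H|\le\E|H|\le(1+1/q)k/t$, so $|H|>(1+2/q)k/t$ with probability at most $2tq^2/k<1/2$. We may thus fix $H$ such that
\[
|Y_2|\le6k^2/q^2,\qquad |H|\le(1+2/q)k/t.
\]
For $x\notin Y_2$ with $p_x>0$, it follows from~\eqref{eq:phi} that
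\begin{equation}\label{eq:load}
\phi(\lambda_x)\le\frac{1}{2(1-1/q)kp_x}\le\frac{1+2/q}{2kp_x}.
\end{equation}
Here we use $\lambda_x\phi(\lambda_x)\le1/2$ when $kp_x\ge1/2$, and $\phi(\lambda_x)\le1$ otherwise.

Place $(1+1/q)t=q^3+q^2$ cops on each vertex of $H$. This uses at most $(1+1/q)(1+2/q)k\le k+4k/q$ cops. Place further cops anywhere on $Y$ to bring the total to $k+4k/q$.

Now let $v\in A'\setminus X_0$ and $W=W_v\setminus Y_2$. Associate the set $W_u\cap W$ with each $(y,u)\in J$, and partition $J$ according to the first coordinate. We can apply Lemma~\ref{lem:cover} with $\varepsilon=1/q$ and $L=k^2$, since $k^2e^{-q/3}\le1/(2q)$ for large $q$. The total weight is at most $t|H|\le(1+2/q)k$. By~\eqref{eq:recip} and~\eqref{eq:load}, we obtain $I\subseteq J$, containing at most $q^3+q^2$ pairs for each $y\in H$, such that
\[
\cost(I)\le\Bigl(1+\frac1q\Bigr)\Bigl(1+\frac2q\Bigr)\Bigl(\frac k2+\frac{k^2}{2k}\Bigr)\le k+\frac{4k}q.
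\]
For each $(y,u)\in I$, move a different cop from $y$ to $u$. This is legal because $y\in W_u\subseteq N(u)$, and the cop then guards $W_u$. At least $\cost(I)-|I|$ cops remain on $Y$. By~\eqref{eq:single}, they can guard the remaining points of $W$, one each, in the same move. This proves Claim~\ref{cl:main}. We call these cops the \emph{main team}.

\medskip\noindent\textbf{Step 4. The strategy.}
Let $Y_0=Y_1\cup Y_2$, so $|Y_0|\le7k^2/q^2$. By Lemma~\ref{lem:greedy}, there are $D_2\subseteq X$ and $D_3\subseteq Y$, with $|D_2|\le7k/q$ and $|D_3|\le k/q$, such that every vertex has at most $k/q$ neighbors in each of
\[
Y^*=Y_0\setminus N(D_2)\qquad\text{and}\qquad X^*=X_0\setminus N(D_3).
\]
In addition to the reserve team and the main team, we place:
\begin{itemize}
\item a stationary cop on each vertex of $D_1\cup D_2\cup D_3$;
\item teams $T_1$ and $T_4$, of $k/q$ cops each, anywhere on $Y$;
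\item a team $T_2$ of $k/q$ cops and a team $T_3$ of $8k/q$ cops, anywhere on $X$;
\item one more cop, who always moves along a shortest path towards the robber.
\end{itemize}
The total is $k+O(k/q)$. The last cop prevents the robber from staying at one vertex forever. A cop who can catch the robber does so. Apart from this, the other cops move only as described below, each time immediately after the robber arrives at the vertex in question.

Wait until the robber is at a vertex $v_0\in X$. Using~\eqref{eq:single}, team $T_1$ guards $N(v_0)\cap Y^*$. To avoid capture, the robber must eventually move to a vertex $y\in Y\setminus(Y_0\cup N(D_1))$.

When he does, team $T_2$ guards $N(y)\cap X^*$. At the same time, team $T_3$ guards $E_y$, with a different cop for each vertex of $E_y$. Both moves are possible by~\eqref{eq:single}. To avoid capture, the robber must eventually move to a vertex $v\in X\setminus X_0$. The neighbors of $v$ outside $S_v$ are guarded by the cops on $D_1$. We show that the next move can guard all of $S_v$.

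\smallskip\noindent\textbf{Case 1.} The vertex $v$ lies in a cluster $C$.

Since $y\in S_v\subseteq Q_C$, we have $S_v\subseteq Q(y)$. The cops of $T_3$ step onto the vertices of $E_y$. By~\eqref{eq:Ey}, at most $k/q$ vertices of $S_v$ lie outside $N(E_y)$, and team $T_4$ guards these.

\smallskip\noindent\textbf{Case 2.} The vertex $v$ lies in $A$.

The reserve team guards $S_v\setminus W_v$ by Claim~\ref{cl:reserve}, and the main team guards $W_v\setminus Y_2$ by Claim~\ref{cl:main}. Every vertex of $W_v\cap Y_2$ is either guarded by a cop on $D_2$ or lies in $N(v)\cap Y^*$. Team $T_4$ guards the latter set.

\smallskip
In both cases, every neighbor of $v$ is now guarded. The robber is caught if he moves, and he is caught by the last cop if he does not. Hence $c(G)\le k+O(k/q)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bip}]
Only the lower bound remains. Let $r$ be the largest prime with $2(r^2+r+1)\le n$. Baker, Harman and Pintz~\cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all large $x$, so $r\ge\sqrt{n/2}-O(n^{0.2625})$. The incidence graph $\Gamma$ of a projective plane of order $r$ is bipartite and $(r+1)$-regular, with $2(r^2+r+1)$ vertices, diameter three and girth six. Aigner and Fromme~\cite{AF} proved that the cop number of a graph of girth at least five is at least its minimum degree. Thus $c(\Gamma)\ge r+1$.

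Add copies of one vertex of $\Gamma$, each with the same neighborhood as the original, until there are $n$ vertices. The resulting graph is bipartite and has diameter three. The robber evades $r$ cops on it by staying in $\Gamma$ and treating a cop on a copy as if he stood on the original. Hence $b(n)\ge r+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Let $G$ have $n$ vertices and diameter at most two. Define a bipartite graph $\widetilde G$ on $V(G)\times\{0,1\}$ by joining $(u,0)$ to $(v,1)$ whenever $u=v$ or $uv\in E(G)$. Any two closed neighborhoods in $G$ intersect, so any two vertices in the same part of $\widetilde G$ have a common neighbor. Thus $\widetilde G$ has diameter at most three.

Every move of the robber in $G$, including staying in place, lifts to a move along an edge of $\widetilde G$. Every move of a cop in $\widetilde G$ projects to a legal move in $G$. The cops can therefore follow the projection of a winning strategy against the lifted robber, and a capture in $\widetilde G$ gives a capture in $G$. By Theorem~\ref{thm:main},
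\[
c(G)\le c(\widetilde G)\le b(2n)\le\sqrt n+O(n^{20/41}).\qedhere
\]
\end{proof}

\section*{Declaration on the Use of AI}

The arguments and the text of this paper were produced by an AI system.

\end{document}
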